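\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\T}{\mathcal T}
\newcommand{\Res}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Esc}{Esc}
\DeclareMathOperator{\PGW}{PGW}

\title{Laws of the iterated logarithm for the wired minimal\\ spanning forest on the Poisson-weighted infinite tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

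\begin{document}
\maketitle

\begin{abstract}
We find the exact order of the almost sure fluctuations of the heat kernel, the displacement and the volume on the local limit $M$ of the minimal spanning tree of the complete graph. The rescaled return probability $n^{3/4}p_{2n}(\emptyset,\emptyset)$ oscillates between deterministic multiples of $(\log\log n)^{-1}$ and $(\log\log n)^{1/2}$. For the rescaled maximal displacement the two exponents are $-1/2$ and $3/4$. For the rescaled volume they are $-2$ and $1$, and $\liminf r^{-3}(\log\log r)^2|B(r)|=1/3$. This sharpens the polylogarithmic bounds of Nachmias and Tang and answers a question of Addario-Berry.
\end{abstract}

\section{Introduction and main results}

Give the edges of a large complete graph i.i.d.\ continuous weights and consider the minimal spanning tree. Its global shape is described by the scaling limit of Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM}. Near a typical vertex it looks like an infinite random tree $M$, the root component of the \emph{wired minimal spanning forest} (WMSF) on the \emph{Poisson-weighted infinite tree} (PWIT). The same limit appears for all connected simple regular graphs of diverging degree \cite{AS,AB,NT}.

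Addario-Berry \cite{AB} proved that the ball of radius $r$ in $M$ has $r^{3+o(1)}$ vertices. He predicted that the volume divided by $r^3$ is tight, but has lower limit $0$ and upper limit $\infty$, and he asked for its precise almost sure fluctuations. Nachmias and Tang \cite{NT} showed that the volume, the return probability and the displacement of simple random walk are within powers of the logarithm of $r^3$, $n^{-3/4}$ and $n^{1/4}$. They suggested that the true corrections are powers of $\log\log$ \cite[Remark 1.5]{NT}.

Two later works concern the volume. Angel and S\'enizergues \cite{AnSe} constructed the scaling limit of $M$, which gives the predicted tightness. Makowiec \cite{Mak} proved that the expected volume is asymptotic to $r^3/36$ and that the rescaled volume has an exponential upper tail. He lists the exact order of the maximal fluctuations as open. In this paper we determine the order of the upper and lower fluctuations of all three quantities.

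\subsection{The WMSF on the PWIT}
The PWIT is a rooted tree in which every vertex has countably many children. The weights of the edges from a vertex to its children are the points of a rate one Poisson process on $[0,\infty)$, independently for different vertices. To obtain the WMSF, remove each edge $e$ both of whose endpoints start an infinite simple path of edges lighter than $e$. Let $M$ be the component of the root $\emptyset$, viewed as an unweighted tree with graph distance $d$.

Let $B(r)=\{v\in M:d(\emptyset,v)<r\}$. Let $(Y_n)_{n\ge0}$ be simple random walk on $M$ started at $\emptyset$, and put $Y_n^*=\max_{k\le n}d(\emptyset,Y_k)$. We write $\P$ for the joint law of $M$ and $Y$. On a given tree, $P^x$ is the law of the walk started at $x$, and $p_n(x,y)=P^x(Y_n=y)/\deg(y)$.

\subsection{Main results}

\begin{theorem}\label{thm:heat}
There are deterministic constants $\kappa_1,\kappa_2\in(0,\infty)$ such that almost surely
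\[
\liminf_{n\to\infty}\frac{p_{2n}(\emptyset,\emptyset)}{n^{-3/4}(\log\log n)^{-1}}=\kappa_1,
\qquad
\limsup_{n\to\infty}\frac{p_{2n}(\emptyset,\emptyset)}{n^{-3/4}(\log\log n)^{1/2}}=\kappa_2 .
\]
\end{theorem}

For the walk itself we obtain analogues of the laws of Chung and Khinchin.

\begin{theorem}\label{thm:walk}
There are deterministic constants $\kappa_3,\kappa_4\in(0,\infty)$ such that almost surely
\[
\liminf_{n\to\infty}\frac{Y_n^*}{n^{1/4}(\log\log n)^{-1/2}}=\kappa_3,
\qquad
\limsup_{n\to\infty}\frac{d(\emptyset,Y_n)}{n^{1/4}(\log\log n)^{3/4}}=\kappa_4 .
\]
\end{theorem}

The next theorem answers Addario-Berry's question.

\begin{theorem}\label{thm:volume}
There is a deterministic constant $\kappa_5\in(0,\infty)$ such that almost surely
\[
\liminf_{r\to\infty}\frac{|B(r)|}{r^3(\log\log r)^{-2}}=\frac13,
\qquad
\limsup_{r\to\infty}\frac{|B(r)|}{r^3\log\log r}=\kappa_5 .
\]
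\end{theorem}

One direction of each law comes from the following estimates at a fixed scale.

\begin{theorem}\label{thm:tails}
There are $c,C\in(0,\infty)$ such that for all integers $n,r\ge1$ and all $\lambda\ge1$, with probability at least $1-Ce^{-c\lambda}$,
\[
\lambda^{-2}\le\frac{|B(r)|}{r^3}\le\lambda,\qquad
\lambda^{-1}\le n^{3/4}p_{2n}(\emptyset,\emptyset)\le\lambda^{1/2},\qquad
\lambda^{-1/2}\le\frac{Y_n^*}{n^{1/4}}\le\lambda^{3/4}.
\]
In particular $\E\,p_{2n}(\emptyset,\emptyset)\asymp n^{-3/4}$ and $\E\,Y_n^*\asymp n^{1/4}$.
\end{theorem}

\begin{remark}
The upper bound on $|B(r)|$ in Theorem \ref{thm:tails} is due to Makowiec \cite{Mak}. Applied along dyadic radii, it already shows that the upper limit in Theorem \ref{thm:volume} is finite. We rederive it from a lemma that we need in any case. We do not compute the values of $\kappa_1,\dots,\kappa_5$.
\end{remark}

\begin{remark}
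Heat kernel fluctuations of $\log\log$ size were found by Barlow and Kumagai \cite{BK} for the incipient infinite cluster on a tree. They also occur for the continuum random tree \cite{Cr} and for uniform spanning trees \cite{BCK,SW}, and Fan, Huang and Kumagai \cite{FHK} give general criteria for them. As far as we know, matching upper and lower powers of $\log\log$ have not been obtained for the heat kernel on those trees. For the volume of the continuum random tree there are exact results; see \cite{DLG}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} describes $M$ as a ray carrying multitype Galton--Watson trees and collects some facts about walks on trees. Section \ref{sec:volume} treats the volume. The constant $1/3$ comes from an asymptotic solution of the equation for the Laplace transform of the total progeny.

In \cite{NT} the walk is controlled through the volume and resistance of balls, using \cite{KM}. To obtain the exponent $-1$ in Theorem \ref{thm:heat} we work with other sets. In Section \ref{sec:resistance} we construct, at a cost exponential in $\lambda$, a subtree that spreads the walk over about $\lambda r^3$ vertices within time $r^4$. In Section \ref{sec:spectral} we prove the converse bound by confining the walk to a set produced by a subcritical exploration, and we complete the proof of Theorem \ref{thm:tails}. Section \ref{sec:lil} finds the exceptional scales and proves a zero--one law, which gives Theorems \ref{thm:heat}--\ref{thm:volume}.

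The letters $c,C$ denote positive finite constants that may change at each appearance.

\section{Preliminaries}\label{sec:prelim}

\subsection{The construction of $M$}
Let $\PGW(x)$ be the Galton--Watson tree with Poisson$(x)$ offspring, and let $\theta(x)$ be its survival probability, so that $1-\theta(x)=e^{-x\theta(x)}$. For $x>1$ put $x^*=x(1-\theta(x))$. The only fact about $M$ that we import is the following. It is proved in \cite{AGK} and \cite[Section 2]{AB}, and restated in \cite[Theorems 2.2 and 2.5]{NT}.

\begin{theorem}[\cite{AGK,AB}]\label{thm:construction}
The tree $M$ can be sampled as follows.
\begin{enumerate}
\item Sample $X_1>X_2>\cdots>1$, where $\theta(X_1)$ is uniform on $(0,1)$ and, given $X_1,\dots,X_i$, the variable $\theta(X_{i+1})$ is uniform on $(0,\theta(X_i))$.
\item Independently for each $i$, sample a uniform labelled tree (the $i$-th \emph{pond}) whose size is $m$ with probability proportional to $e^{-X_im}(X_im)^{m-1}/(m-1)!$. Choose in it an entrance and an exit, uniformly and independently. Give its vertices activation time $X_i$. Join the exit of each pond to the entrance of the next by an edge. The root is the first entrance.
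\item For each vertex, with activation time $x$ say, sample a Poisson process of intensity $1-\theta(y)$ on $(x,\infty)$. For each of its points $y$, join the vertex to the root of an independent $\PGW(y^*)$ tree whose vertices have activation time $y$. Repeat this for all new vertices.
\end{enumerate}
\end{theorem}

We call $u=\theta(x)\in(0,1)$ the \emph{type} of a vertex with activation time $x$. Since $x=-u^{-1}\log(1-u)$,
\[
1-x^*=q(u):=\sum_{j\ge1}\frac{u^j}{j(j+1)} .
\]
The function $a(u):=q(u)/u$ increases from $1/2$ to $1$ on $[0,1]$. Differentiating the equation for $\theta$ gives $(1-\theta(x))\dd x=a(u)\dd u$. Define the kernel
\[
K(u,\mathrm dz)=(1-q(u))\,\delta_u(\mathrm dz)+a(z)\one_{\{u<z<1\}}\dd z .
\]
Let $\bP_u$ be the law of the multitype Galton--Watson tree $\T$ whose root has type $u$, and in which the types of the children of a type $z$ vertex form a Poisson process of intensity $K(z,\cdot)$. For $v\in\T$ we write $u_v$ for its type, $|v|$ for its depth, and $\T^v$ for the subtree formed by $v$ and its descendants. We write $\hgt(\T)$ for the height of $\T$ and $V_r=V_r(\T)$ for the number of vertices of depth less than $r$.

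Types are nondecreasing away from the root. If $u<u'$, the children of a type $u'$ vertex can be coupled to inject into those of a type $u$ vertex, with no increase of type. Hence $\T$ is stochastically decreasing in $u$.

\begin{lemma}\label{lem:backbone}
Let $(\xi_k)_{k\ge0}$ be the following Markov chain. The state $\xi_0$ is uniform on $(0,1)$. From $u$ the chain stays put with probability $1-q(u)$, and otherwise jumps to a uniform point of $(0,u)$. Then $M$ is distributed as a ray $\emptyset=\gamma_0,\gamma_1,\dots$ with a tree $\T_k$ rooted at each $\gamma_k$, where given $\xi$ the trees $\T_k$ are independent with laws $\bP_{\xi_k}$.
\end{lemma}

\begin{proof}
Consider a pond with activation time $x$. As $xe^{-x}=x^*e^{-x^*}$, its size has the size-biased law of $|\PGW(x^*)|$. Given its size, $\PGW(x^*)$ has the shape of a uniform rooted labelled tree. So the pond, rooted at its entrance, is a size-biased $\PGW(x^*)$ tree in which the exit is a uniform vertex. Apply the Mecke formula for Poisson processes along the path from the entrance to the exit. It shows that this path has $h$ edges with probability $(1-x^*)(x^*)^h$, and that its $h+1$ vertices are the roots of independent $\PGW(x^*)$ trees. Step 3 of Theorem \ref{thm:construction} turns these into independent trees with law $\bP_{\theta(x)}$. Concatenating the paths gives the ray.
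\end{proof}

The chain $\xi$ is a version of the forward maximal weight process of \cite{AGHS,AGK}; a related chain is used in \cite{Mak}. We call $\gamma$ the \emph{backbone} and the trees $\T_k$ the \emph{bushes}. Put $D_k=\T_0\cup\dots\cup\T_{k-1}$, viewed as a subtree of $M$, and note that $B(k)\subset D_k$. For $\delta<u$,
\begin{equation}\label{eq:jump}
\P(\xi_{k+1}\le\delta\mid\xi_k=u)=a(u)\delta\in[\delta/2,\delta].
\end{equation}
Therefore $\xi_k\downarrow0$ almost surely, and
\begin{equation}\label{eq:xi}
\P(\xi_k>\delta\mid\xi_0)\le e^{-k\delta/2},\qquad \P(\xi_k\le\delta)\le(k+1)\delta .
\end{equation}

\subsection{Two important functions}
Let $\mu(u)=1/(uq(u))$, so that $u^{-2}\le\mu(u)\le2u^{-2}$. Since $\int_u^1a\mu=1/u-1$, we have $1+K\mu=\mu$. Hence
\begin{equation}\label{eq:mean}
\bE_u|\T|=\sum_{h\ge0}K^h1(u)\le\mu(u)\le 2u^{-2}.
\end{equation}
In particular the bushes are finite, and the walk on $M$ is null recurrent.

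For an integer $r\ge1$ put $\varphi_r(u)=r^{-3}\mu(u\vee r^{-1})$. Then
\begin{equation}\label{eq:phi}
\frac1{r(1\vee ru)^2}\le\varphi_r(u)\le\frac2r,\qquad r^{-3}+K\varphi_r\le\Big(1+\frac2r\Big)\varphi_r .
\end{equation}
For $u\ge1/r$ the last inequality follows from $1+K\mu=\mu$. For $u<1/r$ we have $1+r^3K\varphi_r(u)\le(1+1/r)\mu(1/r)+r$, and $r\le\mu(1/r)/r$.

\subsection{Random walk on trees}
We use standard facts on electrical networks, including the commute time identity, from \cite[Chapter 2]{LP}. Write $\tau_w$ for the hitting time of $w$.

Given a finite rooted tree $H$ with unit conductances and $s>0$, join every vertex to an extra vertex $\partial$ by an edge of conductance $s$. Let $\Res_s(H)$ be the effective resistance between the root and $\partial$. Consider the unit flow that reaches $\partial$ in equal parts through the vertices of depth less than $r$. Its energy on the edges of $H$ is at most $r$, so
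\begin{equation}\label{eq:flow}
\Res_s(H)\le r+\frac1{sV_r(H)} .
\end{equation}
The next lemma is a variant of standard heat kernel bounds, as in \cite{BK,KM}.

\begin{lemma}\label{lem:heat}
Let $G$ be an infinite locally finite tree, and $H$ a finite subtree rooted at $o$. Then $p_{2n}(o,o)$ is nonincreasing in $n$, and for $n\ge1$,
\[
\frac{P^o(Y_n,Y_{n+1}\in H)^2}{2|H|}\le p_{2n}(o,o)\le\frac{8\,\Res_{1/n}(H)}n .
\]
\end{lemma}

\begin{proof}
Monotonicity follows from the spectral theorem. The probability on the left is the sum of $p_n(o,y)$ over the fewer than $2|H|$ directed edges $(y,y')$ of $H$. Since $\sum_y\deg(y)p_n(o,y)^2=p_{2n}(o,o)$, the Cauchy--Schwarz inequality gives the lower bound.

For the upper bound let $s=1/n$, and join each $y\in G$ to $\partial$ with conductance $s\deg(y)\ge s$. The Green function formula for the resistance and Rayleigh monotonicity give
\[
\Res_s(H)\ge\sum_{k\ge0}(1+s)^{-k-1}p_k(o,o)\ge n(1+1/n)^{-2n-1}p_{2n}(o,o)\ge\frac n8\,p_{2n}(o,o).\qedhere
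\]
\end{proof}

\begin{lemma}\label{lem:delay}
Let $v\ne w$ be vertices of a tree $G$ such that the component of $v$ in $G\setminus\{w\}$ is finite. Let $S$ be a nonempty set of vertices within distance $\ell$ of $v$ whose paths to $w$ contain $v$. Then for $s>0$,
\begin{equation}\label{eq:delay}
E^ve^{-s\tau_w}\le\Big(1+\frac{d(v,w)}{\ell+1/(s|S|)}\Big)^{-1}.
\end{equation}
If $d(v,w)\ge\alpha\ell>0$, then $P^v(\tau_w>c\ell|S|)\ge c$ for some $c=c(\alpha)>0$.
\end{lemma}

\begin{proof}
Put $h(y)=E^ye^{-s\tau_w}$. In the component of $v$ we have $\sum_{x\sim y}(h(x)-h(y))=(e^s-1)\deg(y)h(y)$. Let $y'$ be the neighbour of $y$ towards $w$. Summing over the vertices $x$ whose path to $w$ contains $y$ gives
\[
j(y):=h(y')-h(y)=(e^s-1)\sum_x\deg(x)h(x).
\]
Thus $j$ is positive and increases towards $w$. Hence $h\ge h(v)-\ell j(v)$ on $S$, and so $j(v)\ge s|S|(h(v)-\ell j(v))$. Together with $1=h(w)\ge h(v)+d(v,w)j(v)$, this proves \eqref{eq:delay}.

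Taking $s=1/(\ell|S|)$ gives $P^v(\tau_w\le c\ell|S|)\le e^c/(1+\alpha/2)$, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:fast}
On $M$, for integers $N\ge1$ and $0\le k<\ell$, we have $P^{\gamma_k}\big(\tau_{\gamma_{N\ell}}\le16\ell|D_{N\ell}|\big)\ge4^{-N}$.
\end{lemma}

\begin{proof}
In stage $0$, run the walk until it hits $\gamma_\ell$. In stage $i$, for $1\le i<N$, run it from $\gamma_{i\ell}$ until it hits $\gamma_{(i-1)\ell}$ or $\gamma_{(i+1)\ell}$. Put $m_i=|D_{(i+1)\ell}\setminus D_{(i-1)\ell}|$, where $D_{-\ell}$ is empty. By the commute time identity, stage $i$ has mean duration at most $2\ell m_i$. It ends at $\gamma_{(i+1)\ell}$ with probability at least $1/2$. So with probability at least $1/4$ it ends there within $8\ell m_i$ steps. Finally $\sum_im_i\le2|D_{N\ell}|$.
\end{proof}

\section{Volume growth}\label{sec:volume}

\subsection{Upper bound on the volume growth}
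The product in the next lemma will let us iterate the bound in Section \ref{sec:spectral}.

\begin{lemma}\label{lem:exp}
Let $b_0=1/(2e^3)$. For all $0<b\le b_0$, $r\ge1$ and $u\in(0,1)$,
\[
\bE_u\Big[e^{bV_r/r^3}\prod_{|w|=r}\big(1+b\varphi_r(u_w)\big)\Big]\le1+e^3b\varphi_r(u).
\]
\end{lemma}

\begin{proof}
Let $1+F_h(u)=\bE_u[e^{bV_h/r^3}\prod_{|w|=h}(1+b\varphi_r(u_w))]$. Then $F_0=b\varphi_r$, and conditioning on the first generation gives $1+F_{h+1}=\exp(br^{-3}+KF_h)$. We show by induction that $F_h\le e^{3h/r}b\varphi_r$ for $h\le r$. If this holds for some $h<r$, then by \eqref{eq:phi},
\[
z:=br^{-3}+KF_h\le e^{(3h+2)/r}b\varphi_r\le1/r .
\]
Therefore $F_{h+1}=e^z-1\le ze^{1/r}\le e^{3(h+1)/r}b\varphi_r$.
\end{proof}

Since $|B(r)|\le\sum_{k<r}V_r(\T_k)$, conditioning on $\xi$ gives $\E e^{b_0|B(r)|/r^3}\le(1+1/r)^r\le e$. Hence
\begin{equation}\label{eq:volup}
\P(|B(r)|\ge\lambda r^3)\le e^{1-b_0\lambda}.
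\end{equation}

\subsection{Height of a bush}

\begin{proposition}\label{prop:height}
For all $h\ge1$ and $u\in(0,1)$ we have $\bP_u(\hgt(\T)\ge h)\le Ch^{-1}e^{-hu/4}$.
\end{proposition}

\begin{proof}
It suffices to consider integer $h$. Call the probability $\pi_h(u)$, so that $\pi_{h+1}=1-\exp(-K\pi_h)$. Let $f_h(u)=Ah^{-1}e^{-hu/4}$ with $A=10e^{11}$. Clearly $\pi_1\le f_1$. Suppose that $\pi_h\le f_h$. We have $Kf_h\le(1-u/2+4/h)f_h$, and $1/(1-e^{-y})\ge1/y+1/2$ for $y>0$. Hence
\[
\frac1{\pi_{h+1}}\ge\frac{e^{u/2-4/h}}{f_h}+\frac12,\qquad\text{whereas}\qquad\frac1{f_{h+1}}\le\frac{e^{u/4+1/h}}{f_h}.
\]
If $hu\ge20$, this gives $\pi_{h+1}(u)\le f_{h+1}(u)$ at once. If $hu<20$, the same conclusion follows from
\[
\frac{e^{u/4+1/h}-e^{u/2-4/h}}{f_h(u)}\le\frac{5e^6}h\cdot\frac{he^5}A=\frac12.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:heavy}
There are $\eta\in(0,1)$, $c>0$ and an integer $r_0\ge2/\eta$ with the following property. Call $\T$ \emph{$r$-heavy} if $V_r\ge\eta^2r^3$ and $\eta r\le\hgt(\T)<r/\eta$. Then $\bP_u(\T\text{ is $r$-heavy})\ge c/r$ whenever $r\ge r_0$ and $u\le1/r$.
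\end{lemma}

\begin{proof}
Let $m_h=K^h1$ be the mean size of generation $h$. As $za(z)=q(z)$, Fubini's theorem gives $\int_0^1Kf=\int_0^1f$. So $\int_0^1m_h=1$ and $m_{h+1}\le m_h+1$. Thus, for all $u$ and $h$,
\begin{equation}\label{eq:firstmoment}
m_h(u)\le h+1,\qquad\bE_uV_h\le h^2.
\end{equation}
If $u\le1/r$ and $h+1\le r/2$, then $\int_u^1m_h\ge1/2$, so $m_{h+1}(u)\ge(1-1/r)m_h(u)+1/4$. It follows that $m_h(u)\ge h/8$ for $h\le r/2$, and so $\bE_uV_r\ge c_1r^2$ for an absolute constant $c_1>0$. Lemma \ref{lem:exp} and the inequality $x^2/2\le e^x-1$ give $\bE_uV_r^2\le Cr^5$.

By \eqref{eq:firstmoment}, Proposition \ref{prop:height} and Cauchy--Schwarz, for $r\ge2/\eta$,
\begin{gather*}
\bE_u[V_r;\hgt<\eta r]\le\lceil\eta r\rceil^2,\qquad
\bE_u[V_r;\hgt\ge\eta r,\ V_r<\eta^2r^3]\le C\eta r^2,\\
\bE_u[V_r;\hgt\ge r/\eta]\le C\eta^{1/2}r^2 .
\end{gather*}
For small $\eta$ we get $\bE_u[V_r;\T\text{ is $r$-heavy}]\ge c_1r^2/2$. A second use of Cauchy--Schwarz finishes the proof.
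\end{proof}

The constants $\eta$ and $r_0$ are fixed from now on.

\subsection{Lower bound on the volume growth}
We begin with the Laplace transform of the size of a bush. Put $f_s(u)=1-\bE_ue^{-s|\T|}$, which is nonincreasing in $u$. For $x,t>0$ let $\psi=\psi(x,t)$ be the positive solution of
\begin{equation}\label{eq:psi}
\tfrac23\psi^{3/2}+x\psi^{1/2}=\sqrt{2t}.
\end{equation}

\begin{lemma}\label{lem:laplace}
For fixed $x,t>0$ we have $\delta^{-1}f_{t\delta^3}(x\delta)\to\psi(x,t)$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Write $f=f_s\in(0,1)$. The branching property gives $-\log(1-f)=s+Kf$, that is,
\[
-\log(1-f(u))-f(u)+q(u)f(u)=s+\int_u^1af .
\]
The left side is a smooth function of $(u,f(u))$ with positive derivative in the second variable. By the implicit function theorem $f$ is continuous, and then $C^1$, on $(0,1)$. Also $f(1-)=1-e^{-s}$.

Differentiate the equation and multiply by $u$. Since $ua=q$, the result is $(uqf)'=-uff'/(1-f)$. Dividing by $\sqrt{2uqf}=u\sqrt{2af}$ and integrating over $(u,1)$, we obtain
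\begin{equation}\label{eq:integral}
\sqrt{2(1-e^{-s})}=u\sqrt{2a(u)f(u)}+\int_u^1\frac{\sqrt f\,(-f')}{(1-f)\sqrt{2a}} .
\end{equation}
Take $s=t\delta^3$ and $u=x\delta$. By \eqref{eq:mean} we have $f(z)\le2s/z^2$. So $f=O(\delta)$ on $[u,1)$ and $f=O(\delta^2)$ on $[\sqrt\delta,1)$. The latter interval therefore contributes $O(\delta^3)$ to the integral. On $[u,\sqrt\delta]$ the denominator tends to $1$ uniformly. Thus \eqref{eq:integral} becomes
\[
(\sqrt{2t}+o(1))\,\delta^{3/2}=x\delta f(u)^{1/2}+\tfrac23f(u)^{3/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
For every $\eps>0$ there are $C_\eps,\delta_\eps>0$ such that for all $r\ge1$ and $0<\lambda\le\delta_\eps r$,
\[
\P\Big(|B(r)|\le\frac{r^3}{3\lambda^2}\Big)\le C_\eps e^{-(1-\eps)\lambda}.
\]
\end{proposition}

\begin{proof}
We prove the bound with $3\eps$ in place of $\eps$, for $\eps<1/3$. Write $\psi(x)=\psi(x,3/2)$. By \eqref{eq:psi} and the inequality of arithmetic and geometric means,
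\[
\frac x2+\psi(x)=2\cdot\frac{\sqrt3}4\,\psi(x)^{-1/2}+\frac23\,\psi(x)\ge\frac32 .
\]
Let $\beta=3/2-\eps$, fix an integer $N>3/(2\eps)$, and put $x_i=3i/N$. For $0\le i<N$ we can choose $0\le y_i<\psi(x_{i+1})$ such that
\begin{equation}\label{eq:grid}
x_i/2+y_i>\beta .
\end{equation}
With $y_N=0$ this also holds for $i=N$.

Put $\delta=\lambda/r$ and $s=\frac32\delta^3$. Let $I_i=(x_i\delta,x_{i+1}\delta]$ for $i<N$, and let $I_N=(3\delta,1)$. By Lemma \ref{lem:laplace} and monotonicity, if $\delta$ is small enough then $f_s\ge y_i\delta$ on $I_i$ for every $i$.

Let $m=\lfloor(1-\eps)r\rfloor$. For $k<m$ the bush $\T_k$ lies in $B(r)$ unless its height is at least $\eps r$. Let $n_i$ be the total time that $\xi$ spends in $I_i$. By Proposition \ref{prop:height}, and since $y_0>\beta$,
\[
\E e^{-s|B(r)|}\le\E\prod_{k<m}\Big(1-f_s(\xi_k)+\frac C{\eps r}\Big)
\le e^{C/\eps}e^{-\beta\delta m}\,\E\exp\Big(\delta\sum_{i=1}^N(\beta-y_i)^+n_i\Big).
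\]
The chain visits the intervals in decreasing order. By \eqref{eq:jump}, given its history up to entering $I_i$, the time $n_i$ is dominated by a geometric variable with success probability $x_i\delta/2$. By \eqref{eq:grid} we have $(\beta-y_i)^+<x_i/2$ for $i\ge1$. So the last expectation stays bounded as $\delta\downarrow0$.

Finally $sr^3/(3\lambda^2)=\lambda/2$. Markov's inequality bounds the probability in question by $C_\eps\exp(\lambda/2-\beta(1-\eps)\lambda)\le C_\eps e^{-(1-3\eps)\lambda}$.
\end{proof}

As $|B(r)|\ge r$, the event in Proposition \ref{prop:small} is empty when $\lambda\ge r$. Using monotonicity in $\lambda$ in the range $\delta_{1/2}r<\lambda<r$, we get
\begin{equation}\label{eq:vollow}
\P\big(|B(r)|\le r^3/\lambda^2\big)\le Ce^{-c\lambda}\qquad\text{for all }r,\lambda\ge1.
\end{equation}
The next lemma will show that the exponent in Proposition \ref{prop:small} is sharp.

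\begin{lemma}\label{lem:tilt}
Let $r,\lambda\to\infty$ with $\lambda/r\to0$, and put $u=3\lambda/(2r)$. Let $X$ be the total size of $r$ independent trees with law $\bP_u$. For each fixed $\eps>0$,
\[
\P\big(X\le(\tfrac13+\eps)r^3/\lambda^2\big)\ge e^{-(1/4+o(1))\lambda}.
\]
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Let $Z=\lambda^2X/r^3$ and $\chi(t)=\psi(3/2,t)$. Lemma \ref{lem:laplace} with $\delta=\lambda/r$ gives $\lambda^{-1}\log\E e^{-t\lambda Z}\to-\chi(t)$ for all $t>0$. From \eqref{eq:psi} we compute $\chi(3/2)=3/4$ and $\chi'(3/2)=1/3$.

Let $Q$ be the law with density proportional to $e^{-3\lambda Z/2}$. For small $h$ of either sign,
\[
\lambda^{-1}\log E_Qe^{-h\lambda Z}\to\chi(\tfrac32)-\chi(\tfrac32+h)=-h/3+o(h).
\]
By the exponential Markov inequality, $Z\to1/3$ in $Q$-probability. Hence for $0<\eps'<\eps$,
\[
\P(Z\le\tfrac13+\eps)\ge\E[e^{-3\lambda Z/2}]\,e^{\frac32\lambda(\frac13-\eps')}\,Q(|Z-\tfrac13|\le\eps')=e^{-(\frac14+\frac32\eps'+o(1))\lambda}.
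\]
Now let $\eps'\downarrow0$.
\end{proof}

\section{Effective resistance and hitting times}\label{sec:resistance}

\subsection{Bushes of small resistance}
We look for $2^J$ heavy trees that are joined to the root almost in parallel, at a cost that is only exponential in $2^J$. We connect them by a binary tree whose edge lengths shrink by a factor of $4$ at each level towards the root. A hierarchical construction of exponential cost is also used in \cite{FHK}, for long-range percolation.

\begin{proposition}\label{prop:rich}
Let $r\ge r_0$ and $u\le1/r$, and let $J\ge0$ be an integer with $4^J\le r$. With $\bP_u$-probability at least $r^{-1}\exp(-C2^J)$,
\begin{equation}\label{eq:rich}
\eta r\le\hgt(\T)\le Cr,\qquad|\T|\ge\eta^22^Jr^3,\qquad\Res_{r^{-4}}(\T)\le Cr2^{-J}.
\end{equation}
\end{proposition}

\begin{proof}
Call a vertex $v$ \emph{tall} if $\hgt(\T^v)\ge\eta r$, and put $\ell_j=\lfloor r4^{-j}\rfloor$. Call a tree \emph{$0$-rich} if it is $r$-heavy. Call it \emph{$(j+1)$-rich} if for some $0\le h<\ell_j$ there is a path $v_0,\dots,v_h$ from the root such that
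\begin{itemize}
\item for $i<h$, the only tall child of $v_i$ is $v_{i+1}$;
\item $v_h$ has exactly two tall children, and the subtrees of both are $j$-rich.
\end{itemize}
The path is unique, and the root of a rich tree is tall.

A $J$-rich tree has at least $2^J\eta^2r^3$ vertices and height at most $r/\eta+\sum_j\ell_j\le Cr$. Let $\rho_j$ be the supremum of $\Res_{r^{-4}}$ over $j$-rich trees. By \eqref{eq:flow} we have $\rho_0\le r+r/\eta^2$. The series and parallel laws give $\rho_{j+1}\le\ell_j+\rho_j/2$. Hence
\[
2^J\rho_J\le\rho_0+\sum_{j\ge0}2^{j+1}\ell_j\le\rho_0+4r .
\]
So $J$-rich trees satisfy \eqref{eq:rich}.

Let $z_j/r$ be the $\bP_u$-probability of being $j$-rich. Then $z_0\ge c$ by Lemma \ref{lem:heavy}. The number of tall children of a type $u$ vertex is Poisson, with mean $\nu\le C/r$ by Proposition \ref{prop:height}. Put $m=1-q(u)\ge1-1/r$. Counting only the configurations in which the path and the two tall children of $v_h$ have type $u$, we get for $j<J$,
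\[
\frac{z_{j+1}}r\ge\sum_{h<\ell_j}(me^{-\nu})^h\cdot\frac{e^{-\nu}}2\Big(\frac{mz_j}r\Big)^2\ge\frac{c\,4^{-j}z_j^2}r .
\]
Thus $2^{-j-1}\log z_{j+1}\ge2^{-j}\log z_j-C(j+1)2^{-j}$. Summing over $j$ gives $\log z_J\ge-C2^J$.
\end{proof}

\subsection{Lower bounds on hitting times}

\begin{lemma}\label{lem:path}
Let $\ell\ge r_0$ be an integer. Take a path $v_0,\dots,v_m$, and for $i<m$ root at $v_i$ a tree with law $\bP_{u_i}$, where $u_i\le1/\ell$. Assume that these trees are independent. Then $E^{v_0}\exp(-\tau_{v_m}/\ell^4)$ has expectation at most $Ce^{-cm/\ell}$. The same holds if a further finite tree is attached at $v_0$.
\end{lemma}

\begin{proof}
Cut from the path $\lfloor m/(2\ell)\rfloor$ consecutive blocks of $2\ell$ edges. Call a block \emph{slow} if one of its first $\ell$ vertices carries an $\ell$-heavy tree. By Lemma \ref{lem:heavy}, blocks are slow independently, each with probability at least $c$.

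In a slow block, let $v$ be the root of a heavy tree as above, $S$ the set of vertices of depth less than $\ell$ in that tree, and $w$ the end of the block. Then \eqref{eq:delay} gives $E^v\exp(-\tau_w/\ell^4)\le(1+\eta^2/2)^{-1}$. By the strong Markov property, $E^{v_0}\exp(-\tau_{v_m}/\ell^4)\le(1+\eta^2/2)^{-N}$, where $N$ is the number of slow blocks. Now take expectations.
\end{proof}

Apply the lemma to $\gamma_{\lfloor m/2\rfloor},\dots,\gamma_m$ on the event $\xi_{\lfloor m/2\rfloor}\le1/\ell$, and bound the probability of the complement by \eqref{eq:xi}. This gives
\begin{equation}\label{eq:backbonetime}
\E\exp(-\tau_{\gamma_m}/\ell^4)\le Ce^{-cm/\ell}\qquad(m\ge1,\ \ell\ge r_0).
\end{equation}

We need a similar bound inside a bush. Consider the walk on $\T$ started at the root, and let $\tau$ be the first time it reaches depth $2r$. Let $\Esc_{r,\ell}(\T)$ be the expectation of $\exp(-\tau/\ell^4)$ given $\T$. It is zero if $\hgt(\T)<2r$.

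\begin{proposition}\label{prop:escape}
For all integers $r\ge1$ and $\ell\ge r_0$, and all $u\in(0,1)$,
\[
\bE_u\Esc_{r,\ell}(\T)\le Ce^{-cr/\ell}\varphi_{2r}(u).
\]
\end{proposition}

\begin{proof}
Write $o$ for the root. We have
\[
\Esc_{r,\ell}(\T)\le\sum_{|w|=r}\one_{\{\hgt(\T^w)\ge r\}}E^o\exp(-\tau_w/\ell^4).
\]
By the Mecke formula, the expectation of this sum is an integral over the types $u=u_0\le u_1\le\dots\le u_r$ on the path to $w$, with respect to $K(u_0,\mathrm du_1)\cdots K(u_{r-1},\mathrm du_r)$. In the integrand, the path vertices carry independent trees with laws $\bP_{u_i}$.

The indicator depends only on the last tree. By Proposition \ref{prop:height} and \eqref{eq:phi}, its mean is at most $Ce^{-ru_r/8}\varphi_{2r}(u_r)$. The other factor depends only on the first $r$ trees. If $u_r\le1/\ell$, its mean is at most $Ce^{-cr/\ell}$ by Lemma \ref{lem:path}. If $u_r>1/\ell$, we bound it by $1$ and use $e^{-ru_r/8}\le e^{-r/(8\ell)}$. The integral is therefore at most $Ce^{-cr/\ell}K^r\varphi_{2r}(u)$. Finally $K^r\varphi_{2r}\le e\varphi_{2r}$ by \eqref{eq:phi}.
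\end{proof}

\section{Spectral and diffusive properties of $M$}\label{sec:spectral}

The main step towards Theorem \ref{thm:tails} is the following confinement estimate.

\begin{proposition}\label{prop:confine}
For all $n,\lambda\ge1$, with probability at least $1-Ce^{-c\lambda}$ there is a subtree $H\ni\emptyset$ of $M$ with
\[
|H|\le C\lambda n^{3/4}\qquad\text{and}\qquad P^\emptyset(Y_0,\dots,Y_{n+1}\in H)\ge1/4 .
\]
\end{proposition}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:tails}]
After rescaling $\lambda$, it suffices to prove each of the six inequalities up to a constant factor. The volume bounds are \eqref{eq:volup} and \eqref{eq:vollow}.

The lower bound on $p_{2n}(\emptyset,\emptyset)$ follows from Proposition \ref{prop:confine} and Lemma \ref{lem:heat}. For the upper bound, Lemma \ref{lem:heat} and \eqref{eq:flow} give $p_{2n}(\emptyset,\emptyset)\le8r/n+8/|B(r)|$. Take $r=\lceil\lambda^{1/2}n^{1/4}\rceil$ and apply \eqref{eq:vollow}.

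For the upper bound on $Y_n^*$ we may assume $\lambda\le n$, since $Y_n^*\le n$. If $Y_n^*\ge3r$, then by time $n$ the walk has hit $\gamma_r$, or has reached depth $2r$ in one of $\T_0,\dots,\T_{r-1}$. The steps of $Y$ along the edges of $\T_k$ form a simple random walk on $\T_k$. So \eqref{eq:backbonetime}, Proposition \ref{prop:escape} and the bound $\varphi_{2r}\le1/r$ give
\[
\P(Y_n^*\ge3r)\le e^{n/\ell^4}\Big(\E e^{-\tau_{\gamma_r}/\ell^4}+\sum_{k<r}\E\Esc_{r,\ell}(\T_k)\Big)\le C\exp\big(n/\ell^4-c_1r/\ell\big)
\]
for some $c_1>0$. Take $\ell=r_0\vee\lceil(n/\lambda)^{1/4}\rceil$ and $r=\lceil2\lambda/c_1\rceil\ell$. Then the right side is at most $Ce^{-\lambda}$, and $r\le C\lambda^{3/4}n^{1/4}$.

For the lower bound on $Y_n^*$ we may assume $\lambda^2\le n$, since $Y_n^*\ge1$. Let $r=\lceil\lambda^{-1/2}n^{1/4}\rceil$. By the commute time identity in the tree $B(r)\cup\{\gamma_r\}$, the mean exit time of $B(r)$ from any starting point is at most $4r|B(r)|$. On the event $|B(r)|\le\lambda r^3$ this is at most $64n/\lambda$. The walk then leaves $B(r)$ with conditional probability at least $1/2$ in each period of $\lceil128n/\lambda\rceil$ steps. Hence $P^\emptyset(Y_n^*<r)\le Ce^{-c\lambda}$ on that event, and \eqref{eq:volup} completes the proof.
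\end{proof}

To prove Proposition \ref{prop:confine} we explore each bush in layers of depth of order $n^{1/4}$. We continue past a layer only when the walk can cross it quickly.

\begin{proof}[Proof of Proposition \ref{prop:confine}]
Put $\ell=r_0\vee\lceil(n+1)^{1/4}\rceil$, $s=\ell^{-4}$, $b=b_0/3$ and $b'=b/(2e^3)$. Let $r=A\ell$ for an integer constant $A$, and put $R=2r$ and $\varphi=\varphi_R$. Call a rooted tree \emph{leaky} if $\Esc_{r,\ell}>1/8$. This event depends only on generations $0,\dots,R$. By Proposition \ref{prop:escape} we can fix $A$, independently of $n$, so that
\begin{equation}\label{eq:leaky}
\bP_u(\T\text{ is leaky})\le\frac b{12e^3}\,\varphi(u)\qquad\text{for all }u .
\end{equation}
Define a subtree $W(\T)$ recursively. It contains all vertices of depth less than $R$. If $\T$ is leaky, it also contains $W(\T^w)$ for every $w$ of depth $R$.

\emph{Step 1: the size of $W$.} We claim that
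\begin{equation}\label{eq:W}
\bE_u\exp\big(b'|W(\T)|/R^3\big)\le1+b\varphi(u)\qquad\text{for all }u.
\end{equation}
Let $W_i$ be the result of $i$ rounds of the recursion, so that $W_0$ is empty. Suppose that \eqref{eq:W} holds for $W_i$. Put $Z=e^{bV_R/R^3}\prod_{|w|=R}(1+b\varphi(u_w))$. Conditioning on generations $0,\dots,R$ and their types gives
\[
\bE_ue^{b'|W_{i+1}|/R^3}-1\le\bE_u\big[e^{b'V_R/R^3}-1\big]+\bE_u[Z-1;\T\text{ is leaky}].
\]
By Lemma \ref{lem:exp}, the first term is at most $e^3b'\varphi(u)=b\varphi(u)/2$. Since $(Z-1)^2\le Z^2-1$ and $(1+b\varphi)^2\le1+3b\varphi$, the same lemma gives $\bE_u(Z-1)^2\le3e^3b\varphi(u)$. By Cauchy--Schwarz and \eqref{eq:leaky}, the second term is also at most $b\varphi(u)/2$. Induction and monotone convergence prove \eqref{eq:W}.

\emph{Step 2: the time to leave $W$.} Let $W^*=\bigcup_{k\ge0}W(\T_k)$, which contains the backbone, and let $\zeta$ be the exit time of $W^*$. Call a vertex $v$ of a bush a \emph{gate} if the recursion is applied to its subtree $\T^v$ in that bush, and $\T^v$ is not leaky and has height at least $R$. The subtrees of different gates are disjoint. The walk can leave $W^*$ only by stepping to a vertex $R$ generations below a gate.

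For a gate $v$, consider the walk on $\T^v$, and let $\tau$ be the first time it is $R$ generations below $v$. For $y\in\T^v$ at most $R$ generations below $v$, put
\[
h(y)=E^ye^{-s\tau}\big/E^ve^{-s\tau}.
\]
Put $h=1$ on the rest of $W^*$. Then $h=1$ at the gates and on the backbone, and $h\ge8$ at every possible exit point.

The average of $h$ over the neighbours in $M$ of any $y\in W^*$ is at most $e^sh(y)$. Indeed, there is equality strictly below a gate. At a gate $v$, the average over the neighbours in $\T^v$ is $e^s$, and $h=1$ at the other neighbours. At all remaining vertices the average is $1$. Hence $e^{-s(k\wedge\zeta)}h(Y_{k\wedge\zeta})$ is a nonnegative supermartingale, and
\[
E^\emptyset e^{-s\zeta}\le1/8 .
\]

\emph{Step 3: cutting the backbone.} Let $N=\lceil\lambda\rceil R$ and $H=W^*\cap D_N$. By \eqref{eq:W} and \eqref{eq:phi},
\[
\E e^{b'|H|/R^3}\le(1+2b/R)^N\le e^{\lceil\lambda\rceil}.
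\]
So $|H|\le2\lceil\lambda\rceil R^3/b'\le C\lambda n^{3/4}$, except with probability at most $e^{-\lambda}$. By \eqref{eq:backbonetime}, $E^\emptyset e^{-s\tau_{\gamma_N}}\le1/8$, except with probability at most $Ce^{-c\lambda}$. The exit time of $H$ is $\zeta\wedge\tau_{\gamma_N}$, and $s(n+1)\le1$. Outside the exceptional events we therefore have $P^\emptyset(\zeta\wedge\tau_{\gamma_N}\le n+1)\le e/4<3/4$.
\end{proof}

\section{Laws of the iterated logarithm}\label{sec:lil}

We now prove Theorems \ref{thm:heat}--\ref{thm:volume}. Apply Theorem \ref{thm:tails} with $n=r=2^j$ and with $\lambda$ a large multiple of $\log j$. The three quantities are monotone in $n$ or $r$. So the Borel--Cantelli lemma shows that almost surely \emph{the three lower limits are positive and the three upper limits are finite.}

Next apply Proposition \ref{prop:small} with $\eps<1/2$, $r=\lfloor(1+\eps)^j\rfloor$ and $\lambda=(1+2\eps)\log\log r$. The probabilities are summable in $j$. Using monotonicity and letting $\eps\downarrow0$, we get
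\begin{equation}\label{eq:third}
\liminf_{r\to\infty}r^{-3}(\log\log r)^2|B(r)|\ge1/3\qquad\text{almost surely.}
\end{equation}
It remains to prove the six opposite bounds and to show that the limits are deterministic.

\subsection{Separating the scales}
Let $\G_k$ be generated by $\xi_0,\dots,\xi_k$, the bushes $\T_0,\dots,\T_{k-1}$, and the walk up to time $\tau_{\gamma_k}$. Until that time the walk sees only $D_k$. So, given $\G_k$, the rest of $M$ is distributed as in Lemma \ref{lem:backbone} with the chain started at $\xi_k$.

Let $r_j=(j!)^3$. In this subsection and the next two we abbreviate
\[
k=r_{j-1},\qquad r=r_j=j^3k,\qquad L=\log\log r\sim\log j .
\]
We use L\'evy's conditional Borel--Cantelli lemma: if $A_j\in\G_{r_j}$ and $\sum_j\P(A_j\mid\G_{r_{j-1}})=\infty$ almost surely, then almost surely infinitely many $A_j$ occur.

\begin{lemma}\label{lem:past}
Almost surely, for all large $j$,
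\[
\xi_k>2L/r,\qquad D_k\subset B(r),\qquad|D_k|\le r^3/j^3,\qquad\tau_{\gamma_k}\le2r^4/j^4 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:xi}, the first inequality fails with probability $O(L/j^3)$. Put $h=j^2k$. By Proposition \ref{prop:height}, the first $k$ bushes all have height less than $h$, except with probability $O(j^{-2})$. By \eqref{eq:firstmoment}, $\sum_{i<k}V_h(\T_i)\le j^2kh^2=r^3/j^3$, except with probability at most $j^{-2}$. By the commute time identity, $\tau_{\gamma_k}\le2j^2k|D_k|$, except with probability at most $j^{-2}$. These bounds are summable.
\end{proof}

\subsection{Thin scales}
Fix $\alpha\in(0,1)$ and $\eps>0$. Put $\lambda=\alpha L$ and $u=3\lambda/(2r)$, and consider
\[
A_j=\big\{|D_r\setminus D_k|\le(\tfrac13+\eps)r^3/\lambda^2\big\}.
\]
Almost surely $\xi_k>u$ for large $j$, and $a(\xi_k)\to1/2$. Hence by \eqref{eq:jump},
\[
\P(\xi_r>u\mid\G_k)\ge(1-a(\xi_k)u)^r=e^{-(3/4+o(1))\lambda}.
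\]
Given $\xi$ with $\xi_r>u$, the bushes $\T_k,\dots,\T_{r-1}$ are dominated by independent trees with law $\bP_u$. Lemma \ref{lem:tilt} now shows that almost surely
\begin{equation}\label{eq:thin}
\P(A_j\mid\G_k)\ge e^{-(1+o(1))\lambda}=j^{-\alpha+o(1)} .
\end{equation}
So infinitely many $A_j$ occur.

\emph{Small volume.} Recall that $B(r)\subset D_r$ and that $|D_k|=o(r^3/L^2)$. The lower limit in \eqref{eq:third} is therefore at most $(\frac13+\eps)/\alpha^2$. Letting $\eps\downarrow0$ and $\alpha\uparrow1$ shows that it equals $1/3$.

For the next two bounds take $\alpha=1/2$ and $\eps=2/3$. Then $|D_r|\le5r^3/L^2$ on $A_j$ for all large $j$.

\emph{Large return probability.} By \eqref{eq:third} we have $|B(r/3)|\ge cr^3/L^2$ for all large $j$. Apply Lemma \ref{lem:delay} with $v=\gamma_{r/3}$, $w=\gamma_r$, $S=B(r/3)$ and $\ell=2r/3$. It gives $P^\emptyset(\tau_{\gamma_r}>n+1)\ge c$ for $n=\lfloor c'r^4/L^2\rfloor$, where $c'>0$ is a small constant. On $A_j$, Lemma \ref{lem:heat} with $H=D_r$ yields
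\[
p_{2n}(\emptyset,\emptyset)\ge cL^2/r^3\ge cn^{-3/4}L^{1/2}.
\]
Since $\log\log n\sim L$, the upper limit in Theorem \ref{thm:heat} is positive.

\emph{Large displacement.} Let $N=\lfloor(\log j)/10\rfloor$. For large $j$, the number $\ell=r/N$ is an integer larger than $k$. By Lemma \ref{lem:fast} and \eqref{eq:thin}, the event
\[
A_j\cap\{\tau_{\gamma_r}-\tau_{\gamma_k}\le16\ell|D_r|\}
\]
has conditional probability at least $4^{-N}j^{-1/2+o(1)}\ge j^{-3/4}$ given $\G_k$, for large $j$. So it occurs infinitely often. When it does, Lemma \ref{lem:past} shows that $n=\tau_{\gamma_r}$ satisfies $r\le n\le Cr^4/L^3$. Thus $d(\emptyset,Y_n)=r\ge cn^{1/4}(\log\log n)^{3/4}$, and the upper limit in Theorem \ref{thm:walk} is positive.

\subsection{Thick scales}
Let $\alpha>0$ be a small constant, and choose $J$ with $\alpha L/2<2^J\le\alpha L$. Put $\rho=r/3$ and $m=2^{-J-1}\rho$. For large $j$ these are integers, $2k\le m\le\rho/2$, and $4^J\le\rho$. Let $F_j$ be the event that for some $i\in[m,2m)$,
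\begin{itemize}
\item the bush $\T_i$ satisfies \eqref{eq:rich} with $\rho$ in place of $r$;
\item every other bush with index in $[k,r)$ has height less than $\eta\rho$.
\end{itemize}
There is at most one such $i$. By \eqref{eq:xi}, $\P(\xi_m\le1/\rho\mid\G_k)\ge c2^{-J}$. So Propositions \ref{prop:rich} and \ref{prop:height} give
\[
\P(F_j\mid\G_k)\ge c2^{-J}\cdot m\cdot\rho^{-1}e^{-C2^J}\cdot(1-C/\rho)^{r}\ge e^{-C2^J}.
\]

On $F_j$, apply Lemma \ref{lem:delay} with $v=\gamma_\rho$, $w=\gamma_{2\rho}$, $S=\T_i$ and $\ell=C\rho$. With probability at least $c$, the walk from $\gamma_\rho$ needs more than $c2^Jr^4$ steps to reach $\gamma_{2\rho}$. From there it returns to $\gamma_\rho$ before hitting $\gamma_r$ with probability $1/2$. Requiring this to happen $2^J$ times in succession, we obtain
\[
\P\big(F_j\cap\{\tau_{\gamma_r}>c4^Jr^4\}\mid\G_k\big)\ge e^{-C2^J}.
\]
The constants here do not depend on $\alpha$. Fix $\alpha$ so small that the right side is at least $j^{-1/2}$ for large $j$. Then almost surely this event occurs for infinitely many $j$. For large such $j$ we have $D_r\subset B(Cr)$ by Lemma \ref{lem:past}, and there are three consequences.

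\emph{Large volume.} We have $|B(Cr)|\ge|\T_i|\ge cLr^3$. So the upper limit in Theorem \ref{thm:volume} is positive.

\emph{Small return probability.} Let $n=\rho^4$, and let $H$ consist of $\gamma_0,\dots,\gamma_i$ and $\T_i$. Then $\Res_{1/n}(H)\le2m+C\rho2^{-J}\le C\rho/L$. Lemma \ref{lem:heat} gives $p_{2n}(\emptyset,\emptyset)\le Cn^{-3/4}/L$. So the lower limit in Theorem \ref{thm:heat} is finite.

\emph{Small displacement.} The walk stays in $D_r$ up to time $n=\lfloor c4^Jr^4\rfloor$. Hence $Y_n^*\le Cr\le Cn^{1/4}L^{-1/2}$. So the lower limit in Theorem \ref{thm:walk} is finite.

\subsection{A zero--one law}
All six limits are now known to lie in $(0,\infty)$ almost surely. From here on $k$ is an arbitrary index. Let $M_k=M\setminus D_k$, rooted at $\gamma_k$. Let $Y^{(k)}$ be the path formed by the steps of $Y$ along edges of $M_k$. Given $M$, it is a simple random walk on $M_k$ started at $\gamma_k$, independent of $Y$ up to time $\tau_{\gamma_k}$.

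\begin{lemma}\label{lem:shift}
Almost surely, for every $k$, each of the six limits in Theorems \ref{thm:heat}--\ref{thm:volume} has the same value for $(M_k,Y^{(k)})$ as for $(M,Y)$.
\end{lemma}

\begin{proof}
For the volume this is clear, because $D_k$ is finite. By null recurrence, almost surely only $o(n)$ of the first $n$ steps of $Y$ use edges outside $M_k$. This proves the claim for the displacement.

For the heat kernel, put $g_x(n)=\sum_{i<n}p_i(x,x)$. Let $x,y$ be neighbours, and consider the first $n$ steps of the walk from $x$. The mean number of steps from $x$ to $y$ is $g_x(n)$. The mean number from $y$ to $x$ is $\sum_{i<n}p_i(x,y)$. On a tree the first count exceeds the second by $0$ or $1$. As $p_i$ is symmetric, it follows that $|g_x(n)-g_y(n)|\le1$.

Now let $x=\gamma_k$. Write $p'_i$ and $g'(n)$ for the analogues in $M_k$ of $p_i(x,x)$ and $g_x(n)$. For the walk on $M$ from $x$, let $\Delta_n$ be the number of its first $n$ steps that use edges outside $M_k$. There are $|D_k|$ such edges. By symmetry and the strong Markov property, $\sum_{i<n}p_i(x,y)\le g_x(n)$ for all $y$. Hence $E^x\Delta_n\le2|D_k|g_x(n)$. This is at most $n^{1/4+o(1)}$, since $g_x\le g_\emptyset+k$ and the upper limit in Theorem \ref{thm:heat} is finite.

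Count the steps from $\gamma_k$ to $\gamma_{k+1}$. The walk on $M$ makes as many of them by time $n$ as the induced walk on $M_k$ makes by time $n-\Delta_n$. From any starting point, the walk on $M_k$ makes on average at most $g'(m)$ of them in $m$ steps. So the Markov property at time $n$ gives
\[
0\le g'(n)-g_x(n)\le E^xg'(\Delta_n).
\]
Lemma \ref{lem:heat} and \eqref{eq:flow}, with $H$ a path of $\lceil\sqrt i\,\rceil$ vertices, give $p'_{2i}\le C/\sqrt i$. Thus $g'(m)\le C\sqrt m$. By Jensen's inequality, $E^xg'(\Delta_n)\le n^{1/8+o(1)}$. Altogether, $|g'(n)-g_\emptyset(n)|=O(n^{1/5})$.

Return probabilities vanish at odd times and are nonincreasing along even times. Fix $\eps\in(0,1)$ and put $m=\lfloor\eps n\rfloor$. Then
\[
p'_{2n}\le\frac{g'(2n)-g'(2n-2m)}m\le p_{2(n-m)}(\emptyset,\emptyset)+O(n^{-4/5}),
\]
and the same holds with the two trees exchanged. The error term is negligible compared with both normalizations in Theorem \ref{thm:heat}. Moreover $n-m$ takes every large integer value. So the corresponding limits for the two trees differ by a factor of at most $(1-\eps)^{-3/4}$. Let $\eps\downarrow0$.
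\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:heat}--\ref{thm:volume}]
For $\delta\in(0,1)$ let $\sigma=\sigma(\delta)=\min\{k:\xi_k\le\delta\}$. Let $\mathcal H_\delta$ be generated by $\sigma$, the pairs $(\xi_k,\T_k)_{k<\sigma}$, and the walk up to time $\tau_{\gamma_\sigma}$.

The initial law of $\xi$ has constant density on $(0,\delta)$, and so does its transition law from any state above $\delta$. Hence $\xi_\sigma$ is uniform on $(0,\delta)$ and independent of $\mathcal H_\delta$. It follows that $(M_\sigma,Y^{(\sigma)})$ is independent of $\mathcal H_\delta$. By Lemma \ref{lem:shift}, so is each of the six limits.

As $\delta\downarrow0$ we have $\sigma(\delta)\uparrow\infty$. The $\sigma$-fields $\mathcal H_\delta$ increase, and $(M,Y)$ is measurable with respect to the $\sigma$-field they generate. Each limit is therefore independent of itself, and so is almost surely constant.
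\end{proof}

\end{document}
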